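\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}

\begin{center}
{\Large\bf Unbounded Monge--Amp\`ere Masses on Small Deformations of Moishezon Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent {\small {\bf Abstract.} Every Moishezon manifold has the {\it bounded mass property}: the Monge--Amp\`ere masses of the Hermitian metrics $\omega+dd^c\varphi$ are bounded independently of $\varphi$. We prove that small deformations need not inherit this property. In each dimension $n\geq 5$ we construct a holomorphic family over a disc whose central fibre is a smooth complete toric variety and whose other fibres all have unbounded masses. These fibres are simply connected, balanced and satisfy the $\partial\bar\partial$-lemma. The main step is the equivariant smoothing of a cycle of twelve rational curves in a non-projective toric threefold. A second construction gives a balanced $\partial\bar\partial$-fourfold with unbounded masses.}

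\vspace{3ex}

\section{Introduction}

Let $(X,\omega)$ be a compact Hermitian manifold of complex dimension $n$, and put $dd^c=i\partial\bar\partial$. Following [GL22] and [BGL25], one says that $X$ has the {\it bounded mass property} if
$$\sup\Big\{\int_X(\omega+dd^c\varphi)^n\ :\ \varphi\in C^\infty(X,\R),\ \omega+dd^c\varphi>0\Big\}<+\infty.$$
The condition does not depend on $\omega$. It holds when $n\leq 2$ and on all manifolds of Fujiki's class ${\cal C}$, in particular on Moishezon manifolds ([GL22], [BGL25, \S 1.5]). It is the standing hypothesis of the theory of volumes of Bott--Chern classes developed in [BGL25].

Campana [Cam91] and LeBrun and Poon [LP92] showed that a small deformation of a Moishezon manifold can leave the class ${\cal C}$. Such a deformation still satisfies the $\partial\bar\partial$-lemma and is still {\it balanced}, i.e.\ carries a Hermitian metric $\omega$ with $d\omega^{n-1}=0$. This raises the question of whether it also keeps the bounded mass property. The answer is negative.

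\begin{The}\label{The:main} For every $n\geq 5$ there is a proper holomorphic submersion ${\cal X}\to\Delta$ onto a disc, with connected $n$-dimensional fibres $X_t$, such that:

(i) $X_0$ is a smooth complete toric variety, so it is Moishezon and has the bounded mass property;

(ii) for every $t\neq 0$, the fibre $X_t$ does not have the bounded mass property;

(iii) all the fibres are simply connected, balanced and satisfy the $\partial\bar\partial$-lemma.
\end{The}

The closest earlier result is due to Xia and Zhang [XZ26]. They answered a question of [BGL25] by showing that the property fails on the Hopf threefold $H_q$ with $q=e^{-1}$, where
$$H_q:=(\C^3\setminus\{0\})/\langle z\mapsto qz\rangle,\hspace{3ex} 0<|q|<1.$$
That manifold has $b_1=1$, is not balanced and violates the $\partial\bar\partial$-lemma. It therefore leaves open whether bounded mass follows from the usual weakenings of the K\"ahler condition. A balanced metric together with a pluriclosed one does suffice, and this is a step in the proof of the Fino--Vezzoni conjecture in [FV26]. A balanced metric together with the $\partial\bar\partial$-lemma does not, and for this statement we can go one dimension lower.

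\begin{The}\label{The:four} For every $n\geq 4$ there is a compact balanced manifold of dimension $n$ which satisfies the $\partial\bar\partial$-lemma and does not have the bounded mass property.
\end{The}

The geometric content of Theorem \ref{The:main} lies in the next statement.

\begin{Prop}\label{Prop:orbit} There is a proper holomorphic submersion ${\cal Z}\to\Delta$, with a holomorphic $\C^\star$-action preserving each fibre, such that $Z_0$ is a smooth complete toric threefold and, for every $t\neq 0$, the fibre $Z_t$ contains a compact orbit $\C^\star/t^{12\Z}$.
\end{Prop}

Elliptic orbits were found by Honda [Hon06] in non-Moishezon twistor spaces with a $\C^\star$-action. Our construction uses no twistor theory and gives the stabiliser of the orbit explicitly. The analytic ingredient is the following.

\begin{Prop}\label{Prop:hopf} A compact complex manifold containing some $H_q$ as a closed submanifold does not have the bounded mass property.
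\end{Prop}

Up to the freedom in $q$, this combines the theorem of [XZ26] with the fact that bounded mass passes to submanifolds, for which see [AGL23]. We need all small values of $q$, so we give a complete proof.

\vspace{1ex}

These two propositions imply Theorem \ref{The:main} as follows. Let $W=\C^{n-2}\setminus\{0\}$ and
$${\cal X}:=({\cal Z}\times W)/\C^\star,\hspace{3ex}\lambda\cdot(z,w)=(\lambda^{-1}\cdot z,\ \lambda w).$$
Then ${\cal X}\to\Delta$ is a proper submersion, and $X_t$ is a holomorphic fibre bundle over $\PP^{n-3}$ with fibre $Z_t$. The structure group of $X_0$ lies in the torus of $Z_0$, so $X_0$ is a smooth complete toric variety. For $t\neq 0$, the fibre $X_t$ contains the closed submanifold
$$\big((\C^\star/t^{12\Z})\times W\big)/\C^\star\simeq W/t^{12\Z}.$$
Since $n-2\geq 3$, it contains $H_{t^{12}}$, and (ii) follows from Proposition \ref{Prop:hopf}. All the fibres are diffeomorphic to $X_0$, which is simply connected. Being Moishezon, $X_0$ satisfies the $\partial\bar\partial$-lemma [DGMS75] and is balanced [AB93]. By Wu's theorem [Wu06], all sufficiently small deformations of a balanced $\partial\bar\partial$-manifold are balanced $\partial\bar\partial$-manifolds. This gives (iii) after shrinking $\Delta$.

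\vspace{1ex}

The central fibre in Theorem \ref{The:main} cannot be taken projective, since the K\"ahler condition is open. We do not know whether the dimensions are optimal. This paper does not decide whether openness fails in dimensions $3$ and $4$, nor whether every balanced threefold has the bounded mass property.

\section{Proof of Proposition \ref{Prop:orbit}}

We use the standard facts on toric varieties from [CLS11]. Our fan is twisted cyclically, in the manner of the non-projective threefolds of Hironaka and of Oda [Oda78].

Let $v_i\in\Z^2$, $i\in\Z/6$, be the vertices $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$ of the standard hexagon. Thus
$$v_{i-1}+v_{i+1}=v_i,\hspace{3ex} v_{i+3}=-v_i,\hspace{3ex}\det(v_i,v_{i+1})=1.$$
In $\Z^3$ put $e=(0,0,1)$, $a_i=(v_i,1)$ and $b_i=(v_i,-1)$. Let $\Sigma$ consist of the $24$ cones
$$\langle e,a_i,a_{i+1}\rangle,\hspace{3ex}\langle -e,b_i,b_{i+1}\rangle,$$
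$$P_i=\langle a_{i-1},a_i,b_{i+1}\rangle,\hspace{3ex} Q_i=\langle a_{i-1},b_i,b_{i+1}\rangle$$
and of their faces. Each of these cones is generated by a basis of $\Z^3$.

To see that $\Sigma$ is a complete fan, subdivide $P_i$ and $Q_i$ at the vector $m_i=a_{i-1}+b_{i+1}=(v_i,0)$ of their common face. The resulting cones lying in the wedge $\langle v_i,v_{i+1}\rangle\times\R$ are, from top to bottom,
$$\langle e,a_i,a_{i+1}\rangle,\quad \langle a_i,a_{i+1},m_{i+1}\rangle,\quad \langle a_i,m_{i+1},b_{i+1}\rangle,$$
$$\langle a_i,m_i,b_{i+1}\rangle,\quad \langle m_i,b_i,b_{i+1}\rangle,\quad \langle -e,b_i,b_{i+1}\rangle.$$
They triangulate the wedge, and the triangulations of adjacent wedges agree on their common wall.

Let $Z$ be the smooth complete toric threefold defined by $\Sigma$, and let $T_Z$ be its holomorphic tangent bundle. The group $\C^\star$ acts on $Z$ through the one-parameter subgroup $e$. A subscript $0$ on a cohomology group will denote its invariant part.

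Let $R_i$ and $S_i$ be the rational curves attached to the walls $\langle a_{i-1},b_{i+1}\rangle$ and $\langle a_i,b_{i+1}\rangle$. We give the fixed points of the torus the names of the corresponding cones. Then $R_i$ joins $Q_i$ to $P_i$, and $S_i$ joins $P_i$ to $Q_{i+1}$. Hence
$$C:=\bigcup_{i\in\Z/6}(R_i\cup S_i)$$
is a nodal cycle of twelve rational curves. The wall relations $a_i+b_i=2a_{i-1}+2b_{i+1}$ and $a_{i-1}+b_{i+2}=0$ give the normal bundles
\begin{equation}\label{eqn:normal}N_{R_i}\simeq{\cal O}(-2)^{\oplus 2},\hspace{3ex} N_{S_i}\simeq{\cal O}^{\oplus 2}.\end{equation}
The weights of the action at $P_i$ and $Q_i$ are the coefficients in
\begin{equation}\label{eqn:weights}e=a_i-a_{i-1}-b_{i+1}=a_{i-1}+b_{i+1}-b_i.\end{equation}
Thus $R_i$ has tangent weights $+1$ at $Q_i$ and $-1$ at $P_i$, while $S_i$ has tangent weights $+1$ at $P_i$ and $-1$ at $Q_{i+1}$. In other words, $\C^\star$ acts freely on the smooth part of $C$ and flows in the same direction all the way round the cycle.

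\begin{Lem}\label{Lem:cohom} (a) $H^2(Z,T_Z)_0=0$.

(b) The restriction map $H^1(Z,T_Z)_0\to H^1(C,T_Z|_C)_0$ is surjective.
\end{Lem}

\noindent {\it Proof.} For a ray generator $\rho$, let $D_\rho$ be the associated divisor and $\partial_\rho$ the vector field generating the one-parameter subgroup $\rho$. A character $\chi^u$ is $\C^\star$-invariant if and only if $u(e)=0$. In that case $u$ is a linear form on $\Z^2$ and $u(a_i)=u(b_i)=u(v_i)$.

(a) The generalised Euler sequence presents $T_Z$ equivariantly as the quotient of $\bigoplus_\rho{\cal O}(D_\rho)$ by a trivial bundle, and $H^3(Z,{\cal O})=0$. So it is enough to show that $H^2(Z,{\cal O}(D_\rho))$ has no component of weight $u$ when $u(e)=0$.

By Demazure's formula [CLS11, Theorem 9.1.3], this component is the reduced cohomology group $\widetilde H^1(V,\C)$. Here $V$ is the full simplicial subcomplex of $\Sigma$ whose vertices are the generators $\rho'\neq\rho$ with $u(\rho')<0$, together with $\rho$ if $u(\rho)<-1$. The indices $i$ with $u(v_i)<0$ lie among three consecutive ones, say $1,2,3$. The full subcomplex on $a_1,a_2,a_3,b_1,b_2,b_3$ consists of the two triangles $P_2$ and $Q_2$, glued along an edge, and of the two pendant edges $a_2a_3$ and $b_1b_2$. All its full subcomplexes have $\widetilde H^1=0$, which proves (a).

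(b) By (\ref{eqn:weights}), the tangent space of $Z$ at a node of $C$ has no non-zero invariant vector. The normalisation sequence of $C$ and (\ref{eqn:normal}) therefore give
\begin{equation}\label{eqn:H1C}H^1(C,T_Z|_C)_0\simeq\bigoplus_{i\in\Z/6}H^1(R_i,N_{R_i})_0.\end{equation}
Fix $i$, and let $(x,y,z)$ be the coordinates at $P_i$ dual to $(a_i,a_{i-1},b_{i+1})$. The coordinates at $Q_i$ are $(x^{-1},x^2y,x^2z)$, and $R_i=\{y=z=0\}$. So the \v Cech cocycles $x^{-1}\partial/\partial y$ and $x^{-1}\partial/\partial z$ form a basis of $H^1(R_i,N_{R_i})$. We lift them to $Z$ by cocycles of the kind used in [IT20], relative to the cover by the affine charts $U_\sigma$ of the maximal cones.

Take $u$ with $u(e)=0$ and $u(v_{i-1})=u(v_i)=-1$. It is negative only on the generators $a_{i-1},a_i,b_{i-1},b_i$. Put $\varepsilon_\sigma=1$ if $a_i\in\sigma$ and $\varepsilon_\sigma=0$ otherwise, and define
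$$\vartheta_{\sigma\tau}:=(\varepsilon_\sigma-\varepsilon_\tau)\,\chi^u\,\partial_{a_{i-1}}.$$
No cone containing $a_i$ contains $b_{i-1}$ or $b_i$. Hence, if $\varepsilon_\sigma\neq\varepsilon_\tau$, the only generator of $\sigma\cap\tau$ on which $u$ can be negative is $a_{i-1}$. The simple pole of $\chi^u$ along $D_{a_{i-1}}$ is cancelled by the zero of $\partial_{a_{i-1}}$. Thus $\vartheta$ is an invariant holomorphic cocycle. The cones $P_j$ and $Q_j$ have different values of $\varepsilon$ only for $j=i$. So $\vartheta$ restricts to zero on $R_j$ for $j\neq i$, and to $x^{-1}\partial/\partial y$ on $R_i$.

For the second class, take $u(v_i)=u(v_{i+1})=-1$, put $\varepsilon_\sigma=1$ exactly when $b_i\in\sigma$, and use $\partial_{b_{i+1}}$. No cone containing $b_i$ contains $a_i$ or $a_{i+1}$. The same argument gives an invariant cocycle which restricts to $-x^{-1}\partial/\partial z$ on $R_i$ and to zero on the other $R_j$. By (\ref{eqn:H1C}), this proves (b). \hfill $\Box$

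\vspace{2ex}

We now deform $Z$ and $C$ separately. Apply Kuranishi's construction [Kur65] with an $S^1$-invariant Hermitian metric on $Z$. To a small harmonic $T_Z$-valued $(0,1)$-form $b$, it associates the unique small solution of
$$\mu(b)=b+\tfrac12\,\bar\partial^\star G\,[\mu(b),\mu(b)],$$
where $G$ is the Green operator. This solution is integrable if and only if the harmonic part of $[\mu(b),\mu(b)]$ vanishes. If $b$ is invariant, then so are $\mu(b)$ and this harmonic part, which is therefore zero by Lemma \ref{Lem:cohom}(a).

We obtain a holomorphic family ${\cal Z}_B\to B$ over a ball $B\subset H^1(Z,T_Z)_0$, with central fibre $Z$, whose Kodaira--Spencer map is an isomorphism onto $H^1(Z,T_Z)_0$. The circle acts on ${\cal Z}_B$ by biholomorphisms preserving the fibres. Since the fibres are compact, this action extends to a holomorphic action of $\C^\star$.

For $C$ we use the standard smoothing ${\cal E}\to\Delta$ of a fibre of Kodaira type $I_{12}$. Glue the charts $\{(x_j,y_j)\in\C^2:|x_jy_j|<1\}$, $j\in\Z$, by $x_{j+1}=y_j^{-1}$ and $y_{j+1}=x_jy_j^2$. Divide by the shift $j\mapsto j+12$, and put $t=x_jy_j$. The action $\lambda\cdot(x_j,y_j)=(\lambda x_j,\lambda^{-1}y_j)$ preserves the fibres $E_t$. For $t\neq 0$ we have $x_{j+1}=x_j/t$, so $E_t$ is a single orbit $\C^\star/t^{12\Z}$. The weights computed after (\ref{eqn:weights}) show that there is an equivariant isomorphism
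$$f_0:E_0\longrightarrow C\subset Z.$$

\noindent {\it End of proof of Proposition \ref{Prop:orbit}.} We extend $f_0$ by an equivariant form of Horikawa's costability argument [Hor76]. Let $\Delta_k$ and ${\cal E}_k$ be the subspaces of $\Delta$ and ${\cal E}$ defined by $t^{k+1}=0$. Suppose that we have a map $\beta_k:\Delta_k\to B$ and an $S^1$-equivariant map $f_k:{\cal E}_k\to{\cal Z}_B$ which covers $\beta_k$ and extends $f_0$. Choose any extension $\beta_{k+1}:\Delta_{k+1}\to B$ of $\beta_k$.

Since ${\cal Z}_B\to B$ is a submersion, $f_k$ extends locally to maps from ${\cal E}_{k+1}$ covering $\beta_{k+1}$. Since ${\cal E}$ is flat over $\Delta$, two local extensions differ by $t^{k+1}$ times a section of $T_Z|_C$. The obstruction to a global extension is thus a class in $H^1(C,T_Z|_C)$. It does not depend on the local choices, so it is invariant.

Adding $t^{k+1}b$ to $\beta_{k+1}$ changes this class, up to sign, by the restriction to $C$ of the Kodaira--Spencer class of $b$. By Lemma \ref{Lem:cohom}(b), we can choose $b$ so that the obstruction vanishes. The global extensions then form an affine space under $H^0(C,T_Z|_C)$, on which $S^1$ acts affinely. Averaging over $S^1$ gives an equivariant extension $f_{k+1}$.

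The holomorphic maps $E_t\to Z_b$, for $(t,b)\in\Delta\times B$, are represented by an open subspace of a relative Douady space [Pou69]. The equivariant maps form a closed complex subspace ${\cal H}$ of it. We have just constructed a formal section of ${\cal H}\to\Delta$ through $f_0$. Artin's theorem [Art68] says that a formal solution of analytic equations can be approximated to any order by a convergent one. So, after shrinking $\Delta$, there is a holomorphic section through $f_0$.

This section consists of a holomorphic map $\beta:\Delta\to B$ with $\beta(0)=0$ and of an equivariant map $f:{\cal E}\to{\cal Z}:=\beta^\star{\cal Z}_B$ over $\Delta$. Since $f_0$ is a closed embedding and ${\cal E}$ is proper over $\Delta$, the map $f$ embeds $E_t$ in $Z_t$ for all small $t$. Its image is the required orbit. \hfill $\Box$

\section{Proof of Proposition \ref{Prop:hopf}}

We first treat $H_q$ itself. The identity (\ref{eqn:mass}) below is due to Xia and Zhang [XZ26], as is the idea of using a small multiple of a regularised Green function of the elliptic fibres. They regularise by the heat flow, whereas we use maxima.

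\begin{Lem}\label{Lem:Hq} For $0<|q|<1$, the manifold $H_q$ does not have the bounded mass property.
\end{Lem}

\noindent {\it Proof.} Write $z=(z_0,z_1,z_2)$ and put
$$u=\log|z|^2,\hspace{3ex}\alpha=dd^cu,\hspace{3ex}\omega=\alpha+i\partial u\wedge\bar\partial u.$$
Then $\omega$ is a Hermitian metric on $H_q$, and $\alpha$ is the pull-back of the Fubini--Study form under the elliptic fibration $H_q\to\PP^2$. We have $dd^c\omega=-\alpha^2$ and $dd^c\omega^2=0$. For every constant $K$ and every smooth real function $\Phi$, Stokes' theorem gives
\begin{equation}\label{eqn:mass}\int_{H_q}(K\omega+dd^c\Phi)^3=K^3\int_{H_q}\omega^3+3K\int_{H_q}i\partial\Phi\wedge\bar\partial\Phi\wedge\alpha^2.\end{equation}
It suffices to find smooth functions $\Phi_\ell$ with $dd^c\Phi_\ell\geq-C\omega$ for which the last integral tends to infinity with $\ell$. All constants below are independent of the large parameter $\ell$.

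On $\{z_0\neq 0\}$ put $x=u-\log|z_0|^2\geq 0$. This function comes from $\PP^2$, and $dd^cx=\alpha$. The map $w=\log z_0$ identifies each elliptic fibre in $\{z_0\neq0\}$ with $E=\C/(2\pi i\Z+\Z\log q)$. Put $\xi=i\partial x\wedge\bar\partial x$ and $\eta=i\,dw\wedge d\bar w$. From $\partial x=\partial u-dw$ we get
\begin{equation}\label{eqn:CS}\xi\leq 2\omega+2\eta,\hspace{3ex}\eta\leq 2\omega+2\xi.\end{equation}
Let $G\leq 0$ be a Green function of $E$. It is smooth off $0$, the function $G-\log|w|^2$ is smooth near $0$, and $dd^cG\geq-C\eta$. Let $M(\cdot,\cdot)$ be a regularised maximum: it is smooth, convex and non-decreasing in each variable, commutes with the addition of constants, and equals the maximum when its arguments differ by at least $1$.

Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,+\infty)$. Put $C_0=\sup|\chi''|$. On $\{|w|\leq\ell^{-1/2}\}$ define
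$$g=-\ell^3\chi(x/\ell)-2\log\ell+2C_0\ell\,|w|^2.$$
Since $\chi'\leq 0$, the first inequality in (\ref{eqn:CS}) gives
$$dd^cg\geq-C_0\ell\,\xi+2C_0\ell\,\eta\geq-2C_0\ell\,\omega.$$
Near $|w|=\ell^{-1/2}$ we have $G\geq-\log\ell-C>g+1$. So the function $\psi_1$, equal to $M(G,g)$ where $|w|\leq\ell^{-1/2}$ and to $G$ elsewhere, is smooth on $\{z_0\neq 0\}$.

On $\{x\geq\ell\}$ we have $-2\log\ell\leq\psi_1\leq 1$. So the function $\psi$, equal to $\psi_1$ where $x\leq\ell$ and to $M(\psi_1,x-2\ell)$ where $x\geq\ell$, is also smooth. On $\{x\geq 3\ell\}$ it equals the plurisubharmonic function $x-2\ell$. The convexity of $M$ and the second inequality in (\ref{eqn:CS}) give everywhere
$$dd^c\psi\geq-C_1\ell\,\omega-C_1\xi.$$
Choose a smooth convex function $f$ on $[0,+\infty)$ with $f''\geq C_1/\ell$ on $[0,3\ell]$, $f'=-1/\ell$ on $[4\ell,+\infty)$ and $|f'|\leq 4C_1+1$. Then
$$\Phi_\ell:=\psi/\ell+f(x)$$
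is constant on $\{x\geq 4\ell\}$, so it extends smoothly to $H_q$. Since $dd^cf(x)=f''\xi+f'\alpha$, we have $dd^c\Phi_\ell\geq-(5C_1+1)\,\omega$.

Finally, take an elliptic fibre in $\{x\leq 1\}$. There $g\leq-\ell^3+C$, so $\psi=G$ on the annulus $e^{-\ell^3/4}\leq|w|\leq\ell^{-1/2}$. On this annulus $|\partial G/\partial w|\geq 1/(2|w|)$. The Dirichlet energy of $\Phi_\ell$ on the fibre is therefore at least $c\,\ell^{-2}\ell^3=c\,\ell$, with $c>0$. Integrating against $\alpha^2$ over the ball $\{x\leq 1\}\subset\PP^2$, we see that the last integral in (\ref{eqn:mass}) tends to infinity. \hfill $\Box$

\vspace{2ex}

\noindent {\it End of proof of Proposition \ref{Prop:hopf}.} Let $H\simeq H_q$ be a closed submanifold of $X$, of codimension $r=n-3\geq 1$. Use a partition of unity to patch the functions $|w|^2$, in charts $(x,w)\in\C^3\times\C^r$ where $H=\{w=0\}$, with the constant $1$ on $X\setminus H$. We get a smooth function $h\geq 0$ which vanishes exactly on $H$.

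Near a point of $H$ we can write $h=\sum h_{j\bar k}w_j\bar w_k$ with $(h_{j\bar k})$ smooth and positive definite. So $h$ is locally the squared norm of a holomorphic section of a Hermitian vector bundle. Hence we can fix a Hermitian metric $\omega$ on $X$ such that $dd^c\log h\geq-\omega$.

Let $\varphi$ be a smooth function on $H$ such that $\omega_\varphi:=\omega|_H+dd^c\varphi>0$. Extend it smoothly to $X$ and add a large multiple of $h$. The resulting extension $\widetilde\varphi$ satisfies $\omega+dd^c\widetilde\varphi>0$ near $H$. For $A>0$ put
$$\gamma_A=2\omega+dd^c\log(e^{\widetilde\varphi}+A^2h),\hspace{3ex} p_A=\frac{e^{\widetilde\varphi}}{e^{\widetilde\varphi}+A^2h}.$$
The convexity of $(s,s')\mapsto\log(e^s+e^{s'})$ gives
\begin{equation}\label{eqn:gammaA}\gamma_A\geq\omega+p_A\,(\omega+dd^c\widetilde\varphi).\end{equation}
As $A\to\infty$, $p_A$ tends to $0$ uniformly outside any neighbourhood of $H$. So $\gamma_A>0$ on $X$ for large $A$.

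In a chart $(x,w)$, pull $\gamma_A$ back by $(x,w)\mapsto(x,w/A)$. These forms converge locally uniformly to a form $\gamma$, defined for all $w\in\C^r$. Put $h_0=\sum h_{j\bar k}(x,0)w_j\bar w_k$ and $p=e^\varphi/(e^\varphi+h_0)$. Then $\gamma\geq p\,\omega_\varphi$ by (\ref{eqn:gammaA}), and $\gamma$ restricts to $dd^c_w\log(e^\varphi+h_0)$ on each slice $x=\mbox{const}$. Hence
$$\gamma^n\geq (p\,\omega_\varphi)^3\wedge(\gamma-p\,\omega_\varphi)^r= p^3\,\omega_\varphi^3\wedge\big(dd^c_w\log(e^\varphi+h_0)\big)^r.$$
We integrate over the slices after a linear change of the variable $w$. Fatou's lemma and a partition of unity then give
$$\liminf_{A\to\infty}\int_X\gamma_A^n\geq\kappa\int_H\omega_\varphi^3,\hspace{3ex}\kappa=\int_{\C^r}\frac{\big(dd^c\log(1+|w|^2)\big)^r}{(1+|w|^2)^3}>0.$$
The constant $\kappa$ does not depend on $\varphi$. By Lemma \ref{Lem:Hq}, the masses of the Hermitian metrics $2\omega+dd^c\Phi$ on $X$ are unbounded. \hfill $\Box$

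\section{Proof of Theorem \ref{The:four}}

In view of Theorem \ref{The:main}, only the case $n=4$ remains. We divide an elliptic bundle by an involution which removes the non-pure part of its cohomology. Finite quotients were used for this purpose in [ASTT20], and the balanced metric below is the one of [GP04]. A $\partial\bar\partial$-threefold with a divisor bimeromorphic to a Hopf surface appears in [LR26].

Let $A$ be an abelian threefold, and let $\sigma$ be the translation by a point of order $2$. Let $B$ be the blow-up of $A$ at two points exchanged by $\sigma$. Then $\sigma$ acts freely on $B$ and exchanges the exceptional planes $D_1$ and $D_2$. Let $L={\cal O}_B(D_1-D_2)$, with its canonical meromorphic section $s$, and let $L^\times$ be the complement of the zero section. For a fixed $q$ with $0<|q|<1$, consider the principal elliptic bundle
$$Y:=L^\times/q^{\Z}\longrightarrow B.$$
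The formula $z\,s(b)\mapsto z^{-1}s(\sigma b)$, valid off $D_1\cup D_2$, extends to a holomorphic involution of $L^\times$, because $\sigma$ exchanges the zero and the pole of $s$. It descends to a free involution $\widetilde\sigma$ of $Y$. We set
$$X:=Y/\langle\widetilde\sigma\rangle.$$
Since $L|_{D_1}={\cal O}_{\PP^2}(-1)$, the part of $Y$ above $D_1$ is $H_q$. It is disjoint from its image under $\widetilde\sigma$, so it embeds in $X$. By Proposition \ref{Prop:hopf}, the fourfold $X$ does not have the bounded mass property.

\vspace{1ex}

\noindent {\it The manifold $X$ is balanced.} Let $\omega_B$ be a $\sigma$-invariant K\"ahler form. The class $c=c_1(L)$ is anti-invariant, so $c\cdot[\omega_B]^2=0$. Hence $L$ has a Hermitian metric whose curvature is primitive. Let $u=\log|\cdot|^2$ on $L^\times$. The function $-u\circ\widetilde\sigma$ defines another such metric, so after averaging we may assume that $u\circ\widetilde\sigma=-u$.

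The form $\theta=\partial u$ descends to $Y$, and $F=\bar\partial\theta$ comes from $B$. Both are anti-invariant, and
$$d\theta=F,\hspace{3ex} d\bar\theta=-F,\hspace{3ex} F\wedge\omega_B^2=0.$$
The invariant metric $\omega=\omega_B+i\theta\wedge\bar\theta$ satisfies $d\omega^3=3i(\theta+\bar\theta)\wedge F\wedge\omega_B^2=0$. It descends to a balanced metric on $X$.

\vspace{1ex}

\noindent {\it The $\partial\bar\partial$-lemma holds on $X$.} Let $d_j$ be the class of $D_j$, so that $d_1d_2=0$ and $d_1^3=d_2^3\neq0$. Translations act trivially on $H^\bullet(A,\C)$. So the anti-invariant part of $H^\bullet(B,\C)$ is spanned by
$$d_1-d_2=c\cdot 1\hspace{3ex}\mbox{and}\hspace{3ex} d_1^2-d_2^2=c\,(d_1+d_2).$$
Multiplication by $c$ sends these classes to $d_1^2+d_2^2$ and $2d_1^3$, which are non-zero. Thus $\sigma$ acts trivially on the kernel $K$ and on the cokernel $Q$ of multiplication by $c$ on $H^\bullet(B,\C)$.

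By Borel's spectral sequence [Bor66], the Dolbeault cohomology of $Y$ is computed by the subcomplex generated by $\theta$, $\bar\theta$ and the forms on $B$. We have $\bar\partial\bar\theta=0$, and $\bar\partial\theta=F$ represents a non-zero multiple of $c$. So this cohomology has an equivariant filtration with graded pieces
$$Q,\hspace{3ex}\bar\theta\, Q,\hspace{3ex}\theta\, K,\hspace{3ex}\theta\wedge\bar\theta\, K.$$
The two middle pieces are anti-invariant, and therefore
\begin{equation}\label{eqn:Dolb}H^{p,q}_{\bar\partial}(X)\simeq Q^{p,q}\oplus K^{p-1,q-1}.\end{equation}
Since $c$ is a real $(1,1)$-class, it follows that $h^{p,q}(X)=h^{q,p}(X)$.

Every class in (\ref{eqn:Dolb}) has a $d$-closed representative of pure type. For $Q$, pull back closed invariant forms from $B$. For $K$, take a closed invariant representative $\nu$ of pure type. The $\partial\bar\partial$-lemma on $B$ gives $F\wedge\nu=\partial\bar\partial\gamma$, where $\gamma$ is anti-invariant and has the same type as $\nu$. Then
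$$\theta\wedge\bar\theta\wedge\nu+\theta\wedge\bar\partial\gamma-\bar\theta\wedge\partial\gamma-F\wedge\gamma$$
is invariant, $d$-closed and of pure type, and it lifts the class of $\nu$.

So the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, and $H^k(X,\C)$ is spanned by closed forms of pure type. For the Hodge filtration ${\cal F}$, this gives
$${\cal F}^p+\overline{{\cal F}^{k-p+1}}=H^k(X,\C).$$
The symmetry of the Hodge numbers shows that the dimensions of the two summands add up to $b_k(X)$, so the sum is direct. Degeneration at $E_1$ together with this direct sum decomposition is equivalent to the $\partial\bar\partial$-lemma [DGMS75, 5.21]. This proves Theorem \ref{The:four}. \hfill $\Box$

\vspace{4ex}

\noindent {\bf References.}

{\small\parindent0pt\parskip1ex

[AB93] L. Alessandrini, G. Bassanelli --- {\it Metric Properties of Manifolds Bimeromorphic to Compact K\"ahler Spaces} --- J. Differential Geom. {\bf 37} (1993).

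[AGL23] D. Angella, V. Guedj, C.H. Lu --- {\it Plurisigned Hermitian Metrics} --- Trans. Amer. Math. Soc. {\bf 376} (2023).

[Art68] M. Artin --- {\it On the Solutions of Analytic Equations} --- Invent. Math. {\bf 5} (1968).

[ASTT20] D. Angella, T. Suwa, N. Tardini, A. Tomassini --- {\it Note on Dolbeault Cohomology and Hodge Structures up to Bimeromorphisms} --- Complex Manifolds {\bf 7} (2020).

[BGL25] S. Boucksom, V. Guedj, C.H. Lu --- {\it Volumes of Bott--Chern Classes} --- Peking Math. J. (2025), arXiv:2406.01090.

[Bor66] A. Borel --- {\it A Spectral Sequence for Complex Analytic Bundles} --- Appendix Two in F. Hirzebruch, Topological Methods in Algebraic Geometry, Springer (1966).

[Cam91] F. Campana --- {\it The Class ${\cal C}$ Is Not Stable by Small Deformations} --- Math. Ann. {\bf 290} (1991).

[CLS11] D. Cox, J. Little, H. Schenck --- {\it Toric Varieties} --- Graduate Studies in Math. {\bf 124}, Amer. Math. Soc. (2011).

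[DGMS75] P. Deligne, P. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975).

[FV26] {\it Fino--Vezzoni Conjecture in Arbitrary Dimension} --- arXiv:2612.25977.

[GL22] V. Guedj, C.H. Lu --- {\it Quasi-plurisubharmonic Envelopes 2: Bounds on Monge--Amp\`ere Volumes} --- Algebr. Geom. {\bf 9} (2022).

[GP04] E. Goldstein, S. Prokushkin --- {\it Geometric Model for Complex Non-K\"ahler Manifolds with SU(3) Structure} --- Comm. Math. Phys. {\bf 251} (2004).

[Hon06] N. Honda --- {\it Non-Moishezon Twistor Spaces of $4\C\PP^2$ with Non-trivial Automorphism Group} --- Trans. Amer. Math. Soc. {\bf 358} (2006).

[Hor76] E. Horikawa --- {\it On Deformations of Holomorphic Maps III} --- Math. Ann. {\bf 222} (1976).

[IT20] N. Ilten, C. Turo --- {\it Deformations of Smooth Complete Toric Varieties: Obstructions and the Cup Product} --- Algebra Number Theory {\bf 14} (2020).

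[Kur65] M. Kuranishi --- {\it New Proof for the Existence of Locally Complete Families of Complex Structures} --- Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer (1965).

[LP92] C. LeBrun, Y.-S. Poon --- {\it Twistors, K\"ahler Manifolds, and Bimeromorphic Geometry II} --- J. Amer. Math. Soc. {\bf 5} (1992).

[LR26] W. Liu, S. Rao --- {\it Bimeromorphic Invariance of $\partial\bar\partial$-Property and Blow-up Formulae I: Counterexamples and Derived Category Approach} --- arXiv:2609.23469.

[Oda78] T. Oda --- {\it Torus Embeddings and Applications} --- Tata Institute Lecture Notes, Springer (1978).

[Pou69] G. Pourcin --- {\it Th\'eor\`eme de Douady au-dessus de $S$} --- Ann. Scuola Norm. Sup. Pisa {\bf 23} (1969).

[Wu06] C.-C. Wu --- {\it On the Geometry of Superstrings with Torsion} --- Ph.D. thesis, Harvard University (2006).

[XZ26] M. Xia, K. Zhang --- {\it A Counterexample to the Bounded Mass Property} --- arXiv:2608.21053.

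}

\end{document}
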